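\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{defi}{Definition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Hypergraph colourings, Bernoulli variables and the largest chromatic root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how large a root of the chromatic polynomial of a hypergraph on $n$ vertices can be. Every root has modulus less than $(1+\sqrt2)\,n$, and this constant is optimal. For $n\geq 8000$ the maximum is attained only by the complete $3$-uniform hypergraph, at a negative real root. Among roots in the left half-plane the same holds for every $n\geq3$. The bound previously available is of order $n^{k-1}$ for dense $k$-uniform hypergraphs. The proof treats one colour class as a family of Bernoulli variables with a complex law, and closes a recursion on its two-point weights. The same law gives a Sokal-type bound which depends only on the number of neighbours of a vertex, and the sharp asymptotics of the largest root when all edges are large.
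\end{abstract}

\tableofcontents

\section{Introduction and Summary}

A colouring of the vertices of a hypergraph $H$ is proper if no edge is monochromatic. The number of proper colourings with $q$ colours is a monic polynomial $P_H(q)$, whose degree is the number $n$ of vertices \cite{Helgason,ZhangDong}. Its zeros are the chromatic roots of $H$. Every colouring problem in which a subset of an allowed colour class is again allowed has this form. Examples are graph colourings, acyclic colourings of digraphs, and partitions of a matroid into independent sets. Throughout, edges have at least two vertices. We discard edges which contain another edge, since they do not affect $P_H$.

For graphs the size of the chromatic roots has been studied at length, see \cite[Ch.~14]{DKT}. Sokal \cite{Sokal} bounded them by $7.97\,\Delta$, with $\Delta$ the maximum degree. The constant was lowered by Fern\'andez and Procacci \cite{FP} and more recently, to $4.25$, by Bencs and Regts \cite{BencsRegts}. Brown and Erey \cite{BE-bounds,BE-real} studied bounds in terms of $n$, for which the complete graph, with its root $n-1$, is the expected extremal example.

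Much less is known for hypergraphs. Fadnavis \cite{Fadnavis} extended Sokal's theorem to $k$-uniform hypergraphs, with a bound proportional to the largest number of edges through a vertex. That number can be as large as $\binom{n-1}{k-1}$. Zhang and Dong \cite{ZhangDong} showed that several features of the graph case are lost. In particular negative roots occur, and $1-n$ is one of them. Crew et al.\ \cite{Crew} recently found negative roots for digraph colourings as well. Sharp zero-free discs are known for the independence polynomial of a hypergraph \cite{GMPST,BencsBuys}, but we know of no sharp result of this kind for its chromatic polynomial.

We address the following problem: determine
\[
M(n):=\max\big\{|q| \;:\; P_H(q)=0 \text{ for some hypergraph $H$ on $n$ vertices}\big\},
\]
and find the hypergraphs which attain it. To our knowledge even the order of growth of $M(n)$ was open.

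A small example shows that the answer is not $n-1$. Let $K^{(3)}_n$ be the complete triple system, whose edges are all the $3$-element sets, and let $-\rho_n$ be the smallest real root of its chromatic polynomial. One finds
\[
P_{K^{(3)}_6}(q)=q^2(q-1)(q-2)(q^2+3q-13),\qquad \rho_6=\tfrac12\big(3+\sqrt{61}\big)=5.40\ldots
\]
Our main result, Theorem \ref{thm:main}, says that this family is extremal. For every $n\geq3$,
\begin{equation}\label{eq:intro-bounds}
(1+\sqrt2)\,n-32\,n^{1/3}\;\leq\;\rho_n\;\leq\; M(n)\;<\;n-2+\sqrt{2(n-1)(n-2)},
\end{equation}
so that $M(n)/n\to1+\sqrt2$. Moreover
\begin{equation}\label{eq:intro-exact}
M(n)=\rho_n\qquad\text{for } n\geq 8000,
\end{equation}
and $K^{(3)}_n$ is then the only extremal hypergraph. If only roots with $\re q\leq0$ are counted, the maximum is $\rho_n$, with the same unique extremal hypergraph, for every $n\geq3$.

The proof has three steps. (i) We follow a single colour. The indicators of the vertices which receive it are Bernoulli variables of mean $1/q$, and their joint law extends to complex $q$. (ii) We express the effect of inserting a vertex through the weights of events on which two given variables both equal $1$. Higher correlations are never estimated separately, so the number and the sizes of the edges play no role. (iii) Such a weight can be computed by removing either of its two vertices, and we remove the one which lies in fewer edges of size two. With this choice the loss caused by these edges in the denominator of the recursion is exactly compensated in the numerator. Induction on ratios of partition functions is a classical way to exclude zeros \cite{HeilmannLieb,ScottSokal}. Steps (ii) and (iii) are what make it sharp here.

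The law of a colour class gives two further results. First, if every vertex has at most $\Delta\geq 1$ neighbours, then all chromatic roots satisfy
\begin{equation}\label{eq:intro-local}
|q|<10\,\Delta ,
\end{equation}
however many edges pass through a vertex (Theorem \ref{thm:local}). By \eqref{eq:intro-bounds}, the constant cannot be lowered below $1+\sqrt2$. Second, let $M_k(n)$ be defined like $M(n)$, for hypergraphs whose edges all have at least $k$ vertices. When $n\to\infty$ and then $k\to\infty$ we obtain (Theorem \ref{thm:large})
\begin{equation}\label{eq:intro-large}
M_k(n)\sim\frac{n}{w\,k},\qquad\text{where } w\,e^{1+w}=1,\quad \frac1w=3.591\ldots
\end{equation}

Two questions are not settled here. The threshold in \eqref{eq:intro-exact} has not been optimized: the equality fails for $n=3,4,5$, and we do not decide it for $6\leq n<8000$. Nor do we prove the bound $n-1$ expected for graphs, for which \eqref{eq:intro-bounds} only gives $(1+\sqrt2)(n-1)$.

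Section \ref{sec:law} introduces the law of a colour class and derives the recursion. Section \ref{sec:extremal} solves the extremal problem, and Section \ref{sec:local} proves \eqref{eq:intro-local} and \eqref{eq:intro-large}. The lower bounds concern only complete hypergraphs and are proved in the Appendix.

\section{Colour Classes and Bernoulli Variables}\label{sec:law}

This section contains the exact identities on which all later estimates rest. A complex number $q\neq0$ is fixed throughout.

\subsection{The law of a colour class}

Let $H$ have vertex set $V$. A subset of $V$ is {\sl independent} if it contains no edge, and $\cI(H)$ denotes the family of independent sets. It contains the empty set and all singletons. For $C\subseteq V$, the hypergraph $H-C$ is obtained by deleting the vertices of $C$ and all edges which meet $C$. The hypergraph without vertices has chromatic polynomial $1$.

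For every $v\in V$ one has
\begin{equation}\label{eq:two-sums}
P_H(q)=\sum_{C\in\cI(H)}P_{H-C}(q-1)
=q\sum_{C\in\cI(H),\ C\ni v}P_{H-C}(q-1).
\end{equation}
Indeed, for an integer $q\geq2$, the first sum sorts the proper colourings by the class of colour $1$. The second sorts them by the colour of $v$ and the class of that colour. All three expressions are polynomials, so they agree for every $q$. Both identities are standard; the second is stated for hypergraphs in \cite{ZhangDong}.

When $P_H(q)\neq0$ we define a complex measure on $\cI(H)$ by
\[
\nu_H(C):=\frac{P_{H-C}(q-1)}{P_H(q)} .
\]
We write $\nu_H(\cF)$ for the mass of a family $\cF$, and $\nu_H[F]$ for the integral of a function $F$. In terms of the Bernoulli variables $b_v(C):=\one_{v\in C}$, the identities \eqref{eq:two-sums} read
\begin{equation}\label{eq:marginals}
\nu_H[1]=1,\qquad q\,\nu_H[b_v]=1\quad(v\in V).
\end{equation}

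\subsection{Inserting a vertex}

For $u\in V$ let
\[
\Lambda_u:=\{C\in\cI(H-u)\;:\;C\cup\{u\}\in\cI(H)\}
\]
be the family of classes which $u$ may join.

\begin{lem}\label{lem:insert}
Assume that $P_{H-u}(q)\neq0$, and put $r_u:=q\,\nu_{H-u}(\Lambda_u)$. Then $P_H(q)=r_u\,P_{H-u}(q)$. If $r_u\neq0$, then
\begin{equation}\label{eq:insert}
\nu_H(C\cup\{u\})=\frac{\nu_{H-u}(C)}{r_u}\qquad(C\in\Lambda_u).
\end{equation}
\end{lem}

\begin{proof}
The first statement is the second identity of \eqref{eq:two-sums}, with $v=u$. The fractions which define $\nu_H(C\cup\{u\})$ and $\nu_{H-u}(C)$ have the same numerator, and this gives \eqref{eq:insert}.
\end{proof}

\subsection{Pair weights}

\begin{defi}
A pair weight of $H$ is a number $q\,\nu_H(\cF)$, where $\cF\subseteq\cI(H)$ is any family whose members all contain two given distinct vertices. We denote by $\cY(H)\subset\mathbb C$ the convex hull of $0$ and the pair weights.
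\end{defi}

Thus $\cY(H)=\{0\}$ if $H$ has at most one vertex. A sum of at most $j$ pair weights can be written as $jy$ with $y\in\cY(H)$.

Suppose that $H$ has $m$ vertices. For $u\in V$, let $A_u$ be the set of vertices $v$ such that $\{u,v\}$ is an edge, and let $L_u:=V\setminus(A_u\cup\{u\})$. Put
\[
a_u:=|A_u|,\qquad \ell_u:=|L_u|,\qquad\text{so that}\quad a_u+\ell_u=m-1 .
\]
The next two lemmas express $r_u$ and the pair weights of $H$ through the pair weights of hypergraphs with $m-1$ vertices.

\begin{lem}\label{lem:denominator}
If $P_{H-u}(q)\neq0$, there are $y_1,y_2\in\cY(H-u)$ such that
\begin{equation}\label{eq:denominator}
r_u=q-a_u+\binom{a_u}{2}y_1-\binom{\ell_u}{2}y_2 .
\end{equation}
\end{lem}

\begin{proof}
Write $\nu=\nu_{H-u}$, and fix any linear order on $V\setminus\{u\}$. By \eqref{eq:marginals},
\[
r_u=q-q\,\nu\big(\cI(H-u)\setminus\Lambda_u\big).
\]
The independent sets outside $\Lambda_u$ are of two kinds.

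The first kind consists of all those which meet $A_u$. For $i<j$ in $A_u$, let $\cA_{ij}$ be the family of $C\in\cI(H-u)$ such that $j\in C$ and $i=\min(C\cap A_u)$. A set meeting $A_u$ in $t\geq1$ vertices belongs to exactly $t-1$ of these families. Hence
\[
\one_{C\cap A_u\neq\emptyset}=\sum_{i\in A_u}b_i(C)-\sum_{i<j\text{ in }A_u}\one_{C\in\cA_{ij}} .
\]

The sets of the second kind are contained in $L_u$. They have at least two elements, because $\Lambda_u$ contains the empty set and the singletons of $L_u$. For $i<j$ in $L_u$, let $\cB_{ij}$ be the family of sets of the second kind whose two smallest elements are $i$ and $j$.

Using $q\,\nu[b_i]=1$, we obtain
\begin{equation}\label{eq:denominator-full}
r_u=q-a_u+\sum_{i<j\text{ in }A_u}q\,\nu(\cA_{ij})-\sum_{i<j\text{ in }L_u}q\,\nu(\cB_{ij}).
\end{equation}
Every term in the two sums is a pair weight of $H-u$.
\end{proof}

\begin{lem}\label{lem:numerator}
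Assume that $P_H(q)\neq0$, and that $P_{H-u}(q)\neq0$ for all $u\in V$. Every nonzero pair weight of $H$ has one of the forms
\begin{equation}\label{eq:numerator}
\frac{(\ell_u-1)\,y_0}{r_u}\qquad\text{or}\qquad\frac{1-(\ell_u-1)\,y_0}{r_u},
\end{equation}
for some vertex $u$ with $\ell_u\geq1$ and some $y_0\in\cY(H-u)$.
\end{lem}

\begin{proof}
Let $\cF\subseteq\cI(H)$ be a nonempty family whose members all contain $u$ and $v$. Then $\{u,v\}$ is independent, so $u\in L_v$ and $v\in L_u$. We name the two vertices so that
\[
\ell_v\leq\ell_u .
\]
Put $\cF':=\{C\setminus\{u\}:C\in\cF\}$. By \eqref{eq:insert}, $q\,\nu_H(\cF)=q\,\nu_{H-u}(\cF')/r_u$.

Every independent set of $H-u$ which contains $v$ has its other elements in $L_v\setminus\{u\}$. Suppose that $\{v\}\notin\cF'$. Sorting the members of $\cF'$ by their smallest element other than $v$ writes $q\,\nu_{H-u}(\cF')$ as a sum of $\ell_v-1\leq\ell_u-1$ pair weights. This gives the first form.

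If $\{v\}\in\cF'$, apply the same argument to the complement of $\cF'$ among the independent sets of $H-u$ containing $v$. Since $q\,\nu_{H-u}[b_v]=1$, this gives the second form.
\end{proof}

\subsection{The complete triple system}\label{ssec:triples}

We now write these identities for $K^{(3)}_m$, whose independent sets are the sets with at most two elements. Let $P_m$ be its chromatic polynomial. The series $\Phi(x)=\sum_{m\geq0} P_m(q)x^m/m!$ equals $(1+x+x^2/2)^q$, so that
\[
(1+x+x^2/2)\,\Phi'=q\,(1+x)\,\Phi .
\]
Comparing coefficients, we find that the monic polynomials $T_m(Q):=(-1)^mP_m(-Q)$ satisfy
\begin{equation}\label{eq:three-term}
T_{m+1}=(Q+m)\,T_m-m\Big(Q+\frac{m-1}{2}\Big)T_{m-1},\qquad T_0=1,\quad T_1=Q .
\end{equation}
For instance,
\begin{align*}
T_2&=Q^2, & T_4&=Q(Q+1)(Q^2-Q-3),\\
T_3&=Q^3-Q, & T_5&=Q(Q+1)(Q+2)(Q^2-3Q-3).
\end{align*}
By definition $\rho_m$ is the largest real root of $T_m$. If $\rho_m>\rho_{m-1}\geq0$, then \eqref{eq:three-term} gives $T_{m+1}(\rho_m)<0$. Therefore
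\[
0=\rho_1=\rho_2<\rho_3=1<\rho_4<\rho_5<\cdots
\]

Take $q=-Q$. For $m\geq2$ and $Q>\rho_m$, put $p_m:=Q\,\nu_{K^{(3)}_m}(\{i,j\})$, which does not depend on the pair $\{i,j\}$. Put also $p_1:=0$. In $K^{(3)}_m$ the independent sets outside $\Lambda_u$ which avoid $u$ are exactly the pairs. Lemma \ref{lem:insert} therefore gives, for $m\geq2$,
\begin{equation}\label{eq:dm}
d_m:=\frac{T_m(Q)}{T_{m-1}(Q)}=Q-\binom{m-1}{2}p_{m-1}\qquad(Q>\rho_{m-1}),
\end{equation}
with $r_u=-d_m$. In $K^{(3)}_{m-1}$, \eqref{eq:marginals} gives $q\,\nu(\{v\})=1+(m-2)p_{m-1}$. Then \eqref{eq:insert} becomes
\begin{equation}\label{eq:pm}
p_m=\frac{1+(m-2)\,p_{m-1}}{d_m}\qquad(Q>\rho_m).
\end{equation}
In particular $d_m>0$ and $p_m>0$ whenever $m\geq2$ and $Q>\rho_m$.

\section{Chromatic Roots and the Extremal Hypergraph}\label{sec:extremal}

We use the recursion in three inductions on the number of vertices. Each one confines $\cY(H)$ to a convex set containing $0$, so only the nonzero pair weights need to be checked. We shall repeatedly use
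\begin{equation}\label{eq:binomials}
\binom{a_u}{2}+\binom{\ell_u}{2}\leq\binom{m-1}{2}.
\end{equation}

\subsection{A disc containing all the roots}

\begin{prop}\label{prop:disc}
If $H$ has $n\geq3$ vertices and $|q|\geq n-2+\sqrt{2(n-1)(n-2)}$, then $P_H(q)\neq0$.
\end{prop}

\begin{proof}
Put $p:=\binom{n-1}{2}^{-1/2}\leq1$. The hypothesis reads $|q|\geq n-2+2/p$, and implies $|q|\geq n$. We show that every hypergraph $H$ with $m\leq n$ vertices satisfies
\[
P_H(q)\neq0,\qquad |y|\leq p\quad\text{for all }y\in\cY(H).
\]
This is clear for $m\leq1$. Assume it for $m-1$. By \eqref{eq:denominator}, \eqref{eq:binomials} and $a_u\leq n-1-\ell_u$, every vertex $u$ satisfies
\begin{equation}\label{eq:compensation}
|r_u|\;\geq\;|q|-a_u-\frac1p\;\geq\;\ell_u-1+\frac1p .
\end{equation}
If $\ell_u\geq1$ for some $u$, then $r_u\neq0$ and hence $P_H(q)\neq0$. Otherwise $H$ is a complete graph, and $P_H(q)=q(q-1)\cdots(q-m+1)\neq0$.

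Both numerators in \eqref{eq:numerator} have modulus at most $1+(\ell_u-1)p$. By \eqref{eq:compensation} this is at most $p\,|r_u|$, which completes the induction.
\end{proof}

\subsection{The left half-plane}

When $\re q\leq0$, subtracting $a_u$ from $q$ can only increase its modulus. The recursion is then dominated at every step by that of the complete triple system.

\begin{prop}\label{prop:left}
Let $H$ have $n\geq3$ vertices, and let $q$ be a chromatic root of $H$ with $\re q\leq0$. Then $|q|\leq\rho_n$. Equality is possible only if $H=K^{(3)}_n$.
\end{prop}

\begin{proof}
Suppose that $Q:=|q|\geq\rho_n$. Then $Q>\rho_{n-1}$, so the numbers $p_1,\ldots,p_{n-1}$ and $d_2,\ldots,d_n$ of Section \ref{ssec:triples} are defined. For real $a\geq0$ we have
\begin{equation}\label{eq:shift}
|q-a|^2\geq Q^2+a^2 .
\end{equation}

We claim that every hypergraph $G$ with $m$ vertices, $1\leq m\leq n-1$, satisfies $P_G(q)\neq0$ and $|y|\leq p_m$ for all $y\in\cY(G)$. This is clear for $m=1$. If it holds for $m-1$, then \eqref{eq:denominator}, \eqref{eq:binomials}, \eqref{eq:shift} and \eqref{eq:dm} give
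\[
|r_u|\geq Q-\binom{m-1}{2}p_{m-1}=d_m>0
\]
for every vertex $u$ of $G$. The numerators in \eqref{eq:numerator} have modulus at most $1+(m-2)p_{m-1}$. The claim follows from \eqref{eq:pm}.

Now let $u$ be any vertex of $H$. Since $P_H(q)=0$ and $P_{H-u}(q)\neq0$, we have
\[
0=|r_u|\geq|q-a_u|-\binom{n-1}{2}p_{n-1}=\big(|q-a_u|-Q\big)+d_n .
\]
Both terms on the right are nonnegative, so both vanish. From $d_n=0$ we get $Q=\rho_n$. From \eqref{eq:shift} we get $a_u=0$. As $u$ is arbitrary, $H$ has no edge of size two.

Equation \eqref{eq:denominator-full} now reads
\[
q=\sum_{i<j}q\,\nu_{H-u}(\cB_{ij}).
\]
There are $\binom{n-1}{2}$ terms, each of modulus at most $p_{n-1}=Q/\binom{n-1}{2}$. Hence none of the families $\cB_{ij}$ is empty, whichever order was chosen on $V\setminus\{u\}$. Given $i$ and $j$, choose an order in which they come last. The only possible member of $\cB_{ij}$ is then $\{i,j\}$, so $\{u,i,j\}$ is not independent. Since $H$ has no edge of size two, this triple is an edge. Thus $H=K^{(3)}_n$.
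\end{proof}

In particular, for every $n\geq3$, the smallest real part of a chromatic root of a hypergraph on $n$ vertices is exactly $-\rho_n$.

\subsection{The right half-plane}

Here we need any constant smaller than $1+\sqrt2$. We obtain one by retaining some information on the phase of the pair weights.

\begin{prop}\label{prop:right}
If $H$ has $n\geq 1$ vertices, $\re q\geq0$ and $|q|\geq\frac73\,n$, then $P_H(q)\neq0$.
\end{prop}

\begin{proof}
The set
\[
D:=\big\{z\in\mathbb C\;:\;|z|\leq\tfrac65,\ |z-1|\leq2\big\}
\]
is convex and contains the closed unit disc. We show that $P_H(q)\neq0$ and $n\,\cY(H)\subseteq D$ for every $H$ with $m\leq n$ vertices. This is clear for $m\leq1$. Assume it for $m-1$.

Fix a vertex $u$, and put
\[
\lambda:=\frac qn,\qquad\omega:=\frac{r_u}{n},\qquad\alpha:=\frac{a_u}{n},\qquad\beta:=\frac{\ell_u}{n},\qquad\text{so that}\quad\alpha+\beta\leq1 .
\]
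The set $D$ is stable under multiplication by numbers in $[0,1]$. Hence \eqref{eq:denominator} gives
\[
\omega-\lambda=-\Big(\alpha-\frac{\alpha^2}{2}\Big)+\frac{\alpha^2}{2}(z_1-1)-\frac{\beta^2}{2}z_2
\]
with $z_1,z_2\in D$. It follows that
\[
|\omega-\lambda|\leq\alpha+\frac{\alpha^2}{2}+\frac35\beta^2\leq s:=\frac32-\frac{9}{10}\beta,
\qquad
|\omega|\geq d:=\frac73-s=\frac56+\frac9{10}\beta .
\]
In particular $r_u\neq0$, so $P_H(q)\neq0$.

By Lemma \ref{lem:numerator}, $n$ times a nonzero pair weight equals $\beta z_0/\omega$ or $(1-\beta z_0)/\omega$, for some vertex $u$ and some $z_0\in D$. The first number lies in the unit disc, because $\frac65\beta\leq d$. Let $z$ be the second. We have
\[
|1-\beta z_0|\leq(1-\beta)+\beta\,|1-z_0|\leq1+\beta\leq\tfrac65\,d ,
\]
so $|z|\leq\frac65$. The remaining condition $|z-1|\leq2$ will follow from
\begin{equation}\label{eq:to-check}
2|\omega|-|\omega-1|\geq\tfrac65\,\beta .
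\end{equation}

Put $\kappa:=3s/7<1$. Since $|\omega/\lambda-1|\leq\kappa$, the arguments of $\omega$ and $\lambda$ differ by at most $\arcsin\kappa$. As $\re\lambda\geq0$, this gives $\re\omega\geq-\kappa|\omega|$, and therefore
\[
|\omega-1|^2\leq|\omega|^2+2\kappa|\omega|+1 .
\]
The function $t\mapsto2t-\sqrt{t^2+2\kappa t+1}$ is increasing. So \eqref{eq:to-check} holds as soon as $2d-\frac65\beta\geq\sqrt{d^2+2\kappa d+1}$. The left side equals $\frac53+\frac35\beta$, and
\[
\Big(\frac53+\frac35\beta\Big)^2-\Big(d^2+\frac67\,s\,d+1\Big)=\frac1{84}-\frac{\beta}{70}+\frac{171}{700}\,\beta^2 .
\]
This quadratic has negative discriminant, so it is positive.
\end{proof}

\subsection{The largest root}

Lemma \ref{lem:rho} of the Appendix shows that $\rho_n$ exceeds $\frac73n$ for large $n$. Together with the three propositions, it gives the solution of the extremal problem.

\begin{thm}\label{thm:main}
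For every $n\geq3$,
\[
(1+\sqrt2)\,n-32\,n^{1/3}\leq\rho_n\leq M(n)<n-2+\sqrt{2(n-1)(n-2)}<(1+\sqrt2)(n-1).
\]
For $n\geq8000$ one has $M(n)=\rho_n$, and $K^{(3)}_n$ is the only hypergraph on $n$ vertices with a chromatic root of this modulus.
\end{thm}

\begin{proof}
The lower bound is Lemma \ref{lem:rho}, and the upper bound is Proposition \ref{prop:disc}. If $n\geq8000$, then $32\,n^{1/3}\leq0.08\,n$, so
\[
\rho_n\geq2.334\,n>\tfrac73\,n .
\]
By Proposition \ref{prop:right}, a root of modulus at least $\rho_n$ has negative real part. Proposition \ref{prop:left} then gives both assertions.
\end{proof}

\begin{coro}
Let $\cI$ be a family of subsets of an $n$-element set, $n\geq3$, which contains the singletons and is closed under taking subsets. The polynomial which counts the $q$-colourings with all classes in $\cI$ has all its roots in the disc $|q|<(1+\sqrt2)(n-1)$. This applies in particular to the dichromatic polynomial of a loopless digraph on $n$ vertices.
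\end{coro}

\begin{proof}
Take as edges the minimal sets outside $\cI$. For a digraph, $\cI$ consists of the vertex sets which induce no directed cycle.
\end{proof}

\section{Chromatic Roots and Local Expansions}\label{sec:local}

We now use Lemma \ref{lem:insert} in a second way, eliminating the Bernoulli variables of an observable one at a time. This is the scheme of the Kirkwood--Salsburg equations \cite[Ch.~4]{Ruelle}, with the numbers $1/r_u$ in the role of the activities.

\subsection{Hypergraphs with few neighbours}

Two distinct vertices are {\sl neighbours} if some edge contains both.

\begin{thm}\label{thm:local}
If every vertex of $H$ has at most $\Delta\geq1$ neighbours and $|q|\geq10\,\Delta$, then $P_H(q)\neq0$.
\end{thm}

\begin{proof}
Put $s:=1+\frac1{2\Delta}$, so that $s^\Delta\leq\sqrt e$. A function $F$ on the subsets of $V$ is said to {\sl depend on} $X$ if $F(C)=F(C\cap X)$ for all $C$. Let $\|F\|$ be its maximum modulus. We prove by induction on $|V|$ that $P_H(q)\neq0$ and that
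\begin{equation}\label{eq:cylinder}
\big|\nu_H[F]-F(\emptyset)\big|\leq\big(s^{|X|}-1\big)\|F\|\qquad\text{if $F$ depends on $X$}.
\end{equation}
Note that \eqref{eq:cylinder} implies $|\nu_H[F]|\leq s^{|X|}\|F\|$. The case $V=\emptyset$ is trivial.

For $u\in V$ and $C\subseteq V\setminus\{u\}$, let $\chi_u(C)$ be $1$ if $C\cup\{u\}$ contains no edge through $u$, and $0$ otherwise. This function depends on the set of neighbours of $u$, and $\chi_u(\emptyset)=1$. On $\cI(H-u)$ it is the indicator of $\Lambda_u$. Applying \eqref{eq:cylinder} in $H-u$ to $\chi_u-\frac12$, we get
\[
|r_u|=|q|\,\big|\nu_{H-u}[\chi_u]\big|\geq10\,\Delta\,\Big(1-\frac{\sqrt e-1}{2}\Big)\geq4\sqrt e\,\Delta .
\]
Thus $P_H(q)\neq0$, and $2s^\Delta/|r_u|\leq s-1$ for every $u$.

We prove \eqref{eq:cylinder} for $H$ by a second induction, on $|X|$. It is trivial for $X=\emptyset$. Otherwise choose $u\in X$, and put $F_0(C):=F(C\setminus\{u\})$ and $F_1(C):=F(C\cup\{u\})$. Then $F=F_0+b_u(F_1-F_0)$, and \eqref{eq:insert} gives
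\[
\nu_H[F]=\nu_H[F_0]+\frac1{r_u}\,\nu_{H-u}\big[\chi_u\,(F_1-F_0)\big].
\]
The function $F_0$ depends on $X\setminus\{u\}$, and $F_0(\emptyset)=F(\emptyset)$. The last integrand has modulus at most $2\|F\|$ and depends on a set of at most $|X|-1+\Delta$ vertices. Hence
\[
\big|\nu_H[F]-F(\emptyset)\big|\leq\Big(s^{|X|-1}-1+(s-1)\,s^{|X|-1}\Big)\|F\|=\big(s^{|X|}-1\big)\|F\| .\qedhere
\]
\end{proof}

In a $k$-uniform hypergraph, a vertex lying in $t$ edges has at most $(k-1)t$ neighbours. Theorem \ref{thm:local} therefore contains a bound of the kind proved in \cite{Fadnavis}, and it is much smaller when the edges overlap heavily.

\subsection{Hypergraphs with large edges}

Recall that $w=0.2784\ldots$ is the positive solution of $w\,e^{1+w}=1$.

\begin{thm}\label{thm:large}
Let $\varepsilon>0$. For all sufficiently large $k$,
\[
\Big(\frac1w-\varepsilon\Big)\frac nk\;\leq\;M_k(n)\;\leq\;\Big(\frac1w+\varepsilon\Big)\frac nk .
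\]
The upper bound holds for all $n\geq1$, and the lower bound for all $n\geq n_0(k,\varepsilon)$.
\end{thm}

\begin{proof}
The lower bound follows from Lemma \ref{lem:large-lower}, applied to whichever of $k$ and $k+1$ is odd.

For the upper bound, fix $0<\gamma<w$. Choose $\eta\in(0,1)$ so small that $\gamma':=\gamma/(1-\eta)$ satisfies $\gamma' e^{1+(1+\eta)\gamma'}<1$, and put $R:=\gamma'k$. In the series $\sum_{j\geq k-1}R^j/j!$, consecutive terms have ratio at most $\gamma'<1$. By Stirling's formula its sum is $(e\gamma')^ke^{o(k)}$. Thus, for $k$ large,
\begin{equation}\label{eq:tail}
e^{(1+\eta)R}\sum_{j\geq k-1}\frac{R^j}{j!}\leq\eta .
\end{equation}

Let $|q|\geq n/(\gamma k)$. Put $\xi:=R/n$ and $s:=1+(1+\eta)\xi$, so that $(1-\eta)|q|\geq1/\xi$. For $X\subseteq V$ write $\sigma_H(X):=\nu_H(\{C:C\cap X=\emptyset\})$. We show by induction on $|V|\leq n$ that, if all edges of $H$ have at least $k$ vertices, then
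\[
P_H(q)\neq0,\qquad |r_u|\geq1/\xi\quad(u\in V),\qquad|\sigma_H(X)|\leq s^{|X|}\quad(X\subseteq V).
\]
The case $V=\emptyset$ is trivial. Let $u\in V$ and $G:=H-u$. For $C\in\cI(G)$ we have
\[
\nu_G(C)=\frac{P_{G-C}(q)}{P_G(q)}\;\nu_{G-C}(\emptyset).
\]
Removing the vertices of $C$ one at a time shows that the first factor has modulus at most $\xi^{|C|}$. The second factor is $\sigma_{G-C}$ evaluated on the whole vertex set of $G-C$, so its modulus is at most $s^n\leq e^{(1+\eta)R}$. Every member of $\cI(G)\setminus\Lambda_u$ has at least $k-1$ elements, and there are at most $n^j/j!$ sets of size $j$. By \eqref{eq:tail},
\[
\sum_{C\in\cI(G)\setminus\Lambda_u}|\nu_G(C)|\leq\eta .
\]
Hence $|r_u|\geq(1-\eta)|q|\geq1/\xi$, and $P_H(q)\neq0$.

Finally $\sigma_H(\emptyset)=1$, and for $u\in X$ equation \eqref{eq:insert} gives
\[
\sigma_H(X)=\sigma_H(X\setminus\{u\})-\frac1{r_u}\,\nu_{H-u}\big(\{C\in\Lambda_u:C\cap X=\emptyset\}\big).
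\]
The last mass differs from $\sigma_{H-u}(X\setminus\{u\})$ by at most $\eta$. By induction on $|X|$,
\[
|\sigma_H(X)|\leq s^{|X|-1}+\xi\big(s^{|X|-1}+\eta\big)\leq s^{|X|}.
\]
This proves $M_k(n)\leq n/(\gamma k)$ for $k$ large, and $\gamma$ can be taken arbitrarily close to $w$.
\end{proof}

\appendix

\section{Real Roots of Complete Hypergraphs}

\subsection{Edges of size three}

\begin{lem}\label{lem:rho}
For every $n\geq3$ one has $\rho_n\geq(1+\sqrt2)\,n-32\,n^{1/3}$.
\end{lem}

\begin{proof}
Let $Q>\rho_n$. Let $J$ be the symmetric tridiagonal matrix, indexed by $0,\ldots,n-1$, with
\[
J_{jj}=Q+j,\qquad J_{j-1,j}=-\sqrt{j\big(Q+\tfrac{j-1}{2}\big)} .
\]
By \eqref{eq:three-term} its leading principal minors are $T_1(Q),\ldots,T_n(Q)$. They are positive, so $J$ is positive definite.

Put $h:=\lfloor2n^{1/3}\rfloor\leq n$. Let $f$ be the vector whose last $h$ coordinates are $\sin\frac{\pi i}{h+1}$, $1\leq i\leq h$, and whose other coordinates vanish. It is nonnegative and satisfies $\sum_jf_{j-1}f_j=\cos\frac{\pi}{h+1}\sum_jf_j^2$. On its support the diagonal entries of $J$ are at most $Q+n$. The entries $J_{j-1,j}$ there have modulus at least $(1-h/n)\sqrt{n(Q+n/2)}$. With $x:=Q/n$, the inequality $\langle f,Jf\rangle>0$ therefore gives
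\[
(x+1)^2>\cos^2\Big(\frac{\pi}{h+1}\Big)\Big(1-\frac hn\Big)^2(4x+2)\geq(1-\delta)(4x+2),
\]
where
\[
\delta:=\frac{\pi^2}{(h+1)^2}+\frac{2h}{n}\leq\Big(\frac{\pi^2}{4}+4\Big)n^{-2/3}.
\]
Now $4x+2-(x+1)^2=(1+\sqrt2-x)(x+\sqrt2-1)$, and $x>0$. Hence
\[
1+\sqrt2-x<\frac{4x+2}{x+\sqrt2-1}\,\delta\leq(2+2\sqrt2)\,\delta<32\,n^{-2/3}.
\]
Letting $Q$ decrease to $\rho_n$ proves the lemma.
\end{proof}

\subsection{Edges of large odd size}

Let $e_j(x):=\sum_{i=0}^jx^i/i!$. The constant $w$ enters through the real zero of $e_j$ for odd $j$, as in Szeg\H{o}'s study of these polynomials \cite{Szego}. We use the one-variable case of P\'olya's theorem \cite[Theorem~56]{HLP}: if a real polynomial $\psi$ is positive on $[0,\infty)$, then for some integer $N$ all the coefficients of $(1+x)^N\psi(x)$, from degree $0$ to degree $N+\deg\psi$, are strictly positive.

\begin{lem}\label{lem:large-lower}
Let $\gamma>w$. For every sufficiently large odd $k$ and every $n\geq n_0(k,\gamma)$, some $k$-uniform hypergraph on $n$ vertices has a real chromatic root $q\leq-n/(\gamma k)$.
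\end{lem}

\begin{proof}
Let $k\geq3$ be odd and $x\geq0$. Taylor's formula gives $e_j(-x)\geq e^{-x}>0$ for even $j$. In particular $e_{k-2}(-x)$, whose derivative is $-e_{k-3}(-x)$, is decreasing. Taylor's formula and Jensen's inequality also give
\[
e^{-x}-e_{k-2}(-x)=\frac{x^{k-1}}{(k-2)!}\int_0^1(1-t)^{k-2}e^{-xt}\,dt\geq\frac{x^{k-1}}{(k-1)!}\,e^{-x/k}.
\]
At $x_0:=\gamma k$ the right side is $(e\gamma)^ke^{o(k)}$. Since $\gamma>w$, it exceeds $e^{-x_0}$ for $k$ large. Fix such a $k$. Then $e_{k-2}(-x)<0$ for all $x\geq x_0$.

Consider the polynomial of degree $k-1$
\[
\psi(x)=\sum_{i=0}^{k-1}\psi_ix^i:=e_{k-1}(-x)-\frac{x}{x_0}\,e_{k-2}(-x)
=\Big(1-\frac x{x_0}\Big)e_{k-2}(-x)+\frac{x^{k-1}}{(k-1)!}.
\]
It is positive on $[0,\infty)$. Where $e_{k-2}(-x)\leq0$, this follows from the first expression. Elsewhere $x<x_0$, and it follows from the second. Let $N$ be given by P\'olya's theorem.

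Let $P_j$ now denote the chromatic polynomial of the complete $k$-uniform hypergraph on $j$ vertices. The series $\Phi(x)=\sum_jP_j(q)x^j/j!$ equals $e_{k-1}(x)^q$, so $e_{k-1}\Phi'=q\,e_{k-2}\Phi$. For $j\geq k$ this gives
\[
\sum_{i=0}^{k-1}\binom{j-1}{i}P_{j-i}(q)=q\sum_{i=0}^{k-2}\binom{j-1}{i}P_{j-1-i}(q).
\]
Take $q=-n/x_0$, and put $t_h:=P_{n-h}(q)/(-n)^{n-h}$. Dividing the recurrence with $j=n-h$ by $(-n)^{j}$, we obtain, as $n\to\infty$,
\[
\sum_{i=0}^{k-1}\big(\psi_i+o(1)\big)\,t_{h+i}=0\qquad(0\leq h\leq N).
\]
Multiply these relations by $\binom Nh$ and add them. The result is a relation $\sum_{h=0}^{N+k-1}c_ht_h=0$, in which the $c_h$ converge to the coefficients of $(1+x)^N\psi(x)$. For $n$ large all the $c_h$ are positive, so $t_h\leq0$ for some $h$.

For this $h$, the monic polynomial $Q\mapsto(-1)^{n-h}P_{n-h}(-Q)$ is nonpositive at $Q=n/x_0$. It therefore has a real root $Q\geq n/x_0$. Adding $h$ isolated vertices multiplies the chromatic polynomial by $q^h$ and gives the required hypergraph.
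\end{proof}

\begin{thebibliography}{99}

\bibitem{BencsBuys}
F.~Bencs and P.~Buys, {\it Optimal zero-free regions for the independence polynomial of bounded degree hypergraphs}, arXiv:2306.00122.

\bibitem{BencsRegts}
F.~Bencs and G.~Regts, {\it Improved bounds on the zeros of the chromatic polynomial of graphs and claw-free graphs}, arXiv:2505.04366.

\bibitem{BE-bounds}
J.~Brown and A.~Erey, {\it New bounds for chromatic polynomials and chromatic roots}, arXiv:1611.09545.

\bibitem{BE-real}
J.~Brown and A.~Erey, {\it A note on the real part of complex chromatic roots}, arXiv:1611.10140.

\bibitem{Crew}
L.~Crew, B.~Keller, K.~Kuehr, S.~Y.~Lin, M.~I.~Monroy Rodr\'iguez and T.~Williams, {\it Properties of the dichromatic polynomial}, arXiv:2611.13273.

\bibitem{DKT}
F.~M.~Dong, K.~M.~Koh and K.~L.~Teo, {\it Chromatic Polynomials and Chromaticity of Graphs}, World Scientific, 2005.

\bibitem{Fadnavis}
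S.~Fadnavis, {\it On the roots of hypergraph chromatic polynomials}, arXiv:1509.05950.

\bibitem{FP}
R.~Fern\'andez and A.~Procacci, {\it Regions without complex zeros for chromatic polynomials on graphs with bounded degree}, Combin. Probab. Comput. {\bf 17} (2008), 225--238.

\bibitem{GMPST}
D.~Galvin, G.~McKinley, W.~Perkins, M.~Sarantis and P.~Tetali, {\it On the zeroes of hypergraph independence polynomials}, arXiv:2211.00464.

\bibitem{HLP}
G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, {\it Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{HeilmannLieb}
O.~J.~Heilmann and E.~H.~Lieb, {\it Theory of monomer-dimer systems}, Comm. Math. Phys. {\bf 25} (1972), 190--232.

\bibitem{Helgason}
T.~Helgason, {\it Aspects of the theory of hypermatroids}, in Hypergraph Seminar, Lecture Notes in Math. {\bf 411}, Springer, 1974.

\bibitem{Ruelle}
D.~Ruelle, {\it Statistical Mechanics: Rigorous Results}, Benjamin, 1969.

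\bibitem{ScottSokal}
A.~D.~Scott and A.~D.~Sokal, {\it The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. {\bf 118} (2005), 1151--1261.

\bibitem{Sokal}
A.~D.~Sokal, {\it Bounds on the complex zeros of (di)chromatic polynomials and Potts-model partition functions}, Combin. Probab. Comput. {\bf 10} (2001), 41--77.

\bibitem{Szego}
G.~Szeg\H{o}, {\it \"Uber eine Eigenschaft der Exponentialreihe}, Sitzungsber. Berl. Math. Ges. {\bf 23} (1924), 50--64.

\bibitem{ZhangDong}
R.~Zhang and F.~Dong, {\it Properties of chromatic polynomials of hypergraphs not held for chromatic polynomials of graphs}, European J. Combin. {\bf 64} (2017), 138--151; arXiv:1611.04245.

\end{thebibliography}

\end{document}
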